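\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\rt}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The non-braided fusion categories of rank 3]{A short classification of some non-braided fusion categories of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hagge and Hong that the fusion rules $x\ot x\cong\one\oplus y\oplus 2x$, $y\ot y\cong\one$ are realized by exactly four semisimple tensor categories, and that these are rigid, spherical and not braided. Uniqueness comes from three anticommuting involutions and a rotation. Existence comes from a calculation with three Temperley--Lieb strands. Neither duals nor unitarity are assumed, and every calculation is done by hand.
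\end{abstract}

\maketitle

\section{Introduction}

By a \emph{tensor category} we mean a semisimple $\mathbb C$-linear monoidal category whose morphism spaces are finite dimensional and whose unit $\one$ is simple. Duals are not required. If they exist, and if the number of simple object types (the \emph{rank}) is finite, we have a \emph{fusion category}. This paper concerns the rank three fusion rules
\begin{equation}\label{rules}
x\ot x\cong\one\oplus y\oplus x\oplus x,\qquad x\ot y\cong y\ot x\cong x,\qquad y\ot y\cong\one,
\end{equation}
which are those of the even part of the $E_6$ subfactor. They form one case of Ostrik's classification of pivotal fusion categories of rank three \cite{O2}.

Hagge and Hong \cite{HH} classified the tensor categories with these rules by solving $38$ pentagon equations. The last one involves $16\times16$ matrices, and its solutions are reported without the elimination. Other approaches use more structure. Izumi \cite{I1,I2} and Evans and Gannon \cite{EG} treat unitary near-group categories by means of Cuntz algebra endomorphisms. Ostrik \cite[\S4.4]{O2} sketches a reduction of the unitary case, through the Drinfeld center, to the classification of $E_6$ subfactors. Existence can also be obtained from the $E_6$ algebra in the $\mathfrak{sl}_2$ category at level $10$ \cite{KO}. The general near-group rules of this type are studied with triangular prism equations in \cite{HLLPR}.

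The proof given here separates uniqueness from existence, so that the pentagon equations for \eqref{rules} never have to be solved or verified as a system. For uniqueness, a determinant and a trace show that $y$ acts on $\Hom(x\ot x,x)$ by Pauli matrices. This leaves six unknown scalars, which we find by comparing a few coefficients. For existence it is then enough to exhibit one category, in any form. We adjoin to the Ising category an object $\tau$ with $\tau\ot\tau\cong\one\oplus\sigma\tau$ and take $x=\sigma\tau$. As for the Fibonacci category, only two equations need checking, one of size $2$ and one of size $3$.

Several of the ideas are borrowed. Letting the invertible objects act on vertices, and combining this action with a rotation, is a standard method for near-group categories; see \cite{TY,I1,I2,HLLPR}. Our normalizations are chosen to match \cite{HH}, and sphericity is proved as it is there. The construction with $\tau$ is a monoidal category enriched in a braided category, in the spirit of \cite{MP}. Its data are essentially the Fibonacci-type orbifold data that Mulevi\v cius and Runkel \cite{MR} found in Ising categories and related to $E_6$, and we claim no novelty for that solution. What we contribute is the short uniqueness argument, a skein form of the solution that is quick to verify, and the combination of the two. No result of the papers named so far is assumed.

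\section{Main theorem and outline}

\begin{thrm}[Main Theorem, Hagge--Hong]\label{main}\leavevmode
\begin{enumerate}
\item\label{p1} There are exactly four monoidal equivalence classes of tensor categories with the fusion rules \eqref{rules}. They correspond to the primitive twelfth roots of unity $\eta$, and have the associativity matrices $M(\eta)$ of Appendix~\ref{app}. In particular they form one Galois orbit.
\item\label{p2} Each of them is a fusion category.
\item\label{p3} None of them has a braiding.
\item\label{p4} Each of them has a spherical structure.
\end{enumerate}
\end{thrm}

Section~\ref{prelim} fixes notation and states the standard facts that we use. Section~\ref{tensor} proves part~\ref{p1}: the matrices are determined in \S\S\ref{one}--\ref{solve}, a category is constructed in \S\ref{exist}, and the count is completed in \S\ref{count}. Parts~\ref{p2}, \ref{p3} and~\ref{p4} are then read off in Sections~\ref{rigid}, \ref{braid} and~\ref{sph}.

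\section{Preliminaries and notational conventions}\label{prelim}

Morphisms are composed from left to right, so $ff'$ means $f$ followed by $f'$. An object also stands for its identity morphism, and $\ot$ is omitted between objects. Linear operators on morphism spaces, namely $L,R,U,D$ below, are written on the left as usual. By Mac Lane's theorem \cite[XI.3]{Mac}, a given tensor category may be assumed strict.

\subsection{Associativity matrices}\label{matrices}
Choose a basis of $\Hom(XY,Z)$ for all simple $X,Y,Z$, taking the identity when $X$ or $Y$ is $\one$. For simple $X,Y,Z,S$, the space $\Hom(XYZ,S)$ then has a basis of \emph{left trees} $(f\ot Z)f'$ and a basis of \emph{right trees} $(X\ot f)f'$. The rows of the associativity matrix $a^S_{X,Y,Z}$ express the right trees in terms of the left trees. This matrix is the identity if $X$, $Y$ or $Z$ is $\one$.

The associativity matrices determine the category up to monoidal equivalence. Conversely, a family of invertible matrices normalized in this way comes from a tensor category exactly when it satisfies the pentagon equations. All we need to know about these equations is that they are polynomial with integer coefficients.

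\subsection{The Ising category}\label{ising}
Let $\zeta$ be a primitive $48$th root of unity, so that
\begin{equation}\label{zeta}
\zeta^{n+24}=-\zeta^n,\qquad \zeta^{n}=\zeta^{n+8}+\zeta^{n-8}.
\end{equation}
Let $\mathcal I$ be the semisimple Temperley--Lieb category whose Kauffman variable is the primitive $16$th root of unity $\zeta^3$ (see \cite[Chapter XII]{Tu} or \cite{KL}). It is a strict braided tensor category with simple objects $\one,\sigma,\psi$, where
\[
\sigma\sigma\cong\one\oplus\psi,\qquad \sigma\psi\cong\psi\sigma\cong\sigma,\qquad\psi\psi\cong\one.
\]
It has morphisms $\cup\colon\one\to\sigma\sigma$ and $\cap\colon\sigma\sigma\to\one$ that satisfy the zigzag identities, with loop value ${\cup}{\cap}=\delta=-\zeta^6-\zeta^{-6}$. With $e={\cap}{\cup}$, the braiding of $\sigma$ with itself is $c=\zeta^3+\zeta^{-3}e$.

\section{Proof of Theorem~\ref{main} part \ref{p1}: the tensor categories}\label{tensor}

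Until \S\ref{exist}, fix a strict tensor category with fusion rules \eqref{rules}. Put $V=\Hom(xx,x)$ and $W=\Hom(xxx,x)$. These have dimensions $2$ and $6$.

\subsection{The $1\times1$ matrices}\label{one}
Choose isomorphisms $m\colon yy\to\one$, $l\colon yx\to x$ and $r\colon xy\to x$, scaling $l$ and $r$ so that
\begin{equation}\label{lr}
(y\ot l)\,l=m\ot x,\qquad (r\ot y)\,r=x\ot m.
\end{equation}
Evaluating $(yy\ot l)(y\ot l)\,l$ in two ways gives $y\ot m=m\ot y$. Let
\[
u=(r^{-1}\ot x)(x\ot l)\colon xx\to xx.
\]
By \eqref{lr}, composing with $u$ interchanges the isomorphisms $r\ot l$ and $x\ot m\ot x$, so $u^2=1$. Choose a nonzero $s\colon xx\to\one$. After changing the sign of $r$ if necessary, $us=s$. Define $t\colon xx\to y$ and nonzero scalars $g,h$ by
\begin{equation}\label{tgh}
(x\ot r)\,t=s\ot y,\qquad (y\ot r)\,l=g\,(l\ot y)\,r,\qquad y\ot s=h\,(l\ot x)\,t.
\end{equation}

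For $n=2,3$, define operators $L$ and $R$ on $\Hom(x^n,x)$ by
\[
(l\ot x^{n-1})(Lf)=(y\ot f)\,l,\qquad (x^{n-1}\ot r)(Rf)=(f\ot y)\,r.
\]
Let $U_i$ be precomposition with $u$ on the factors $i$ and $i+1$. On $V$ we write $U$ for $U_1$. If $f$ is drawn as a vertex with $n+1$ legs, each of these operators adds an arc labeled $y$ across one of the $n+1$ corners.

\begin{lmm}\label{corners}
The operators $L,U_1,\dots,U_{n-1},R$ are involutions. In this cyclic order, neighbors commute up to the factor $g$, and other pairs commute. Moreover $g=\pm1$.
\end{lmm}

\begin{proof}
They are involutions by \eqref{lr} and $u^2=1$. Two arcs interact only when they meet the same leg, and they then meet it from opposite sides. Explicitly, the definition of $g$ gives $LR=gRL$ and
\begin{gather*}
(l\ot x)\,u=g\,(y\ot u)(l\ot x),\qquad (x\ot r)\,u=g\,(u\ot y)(x\ot r),\\
(u\ot x)(x\ot u)=g\,(x\ot u)(u\ot x),
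\end{gather*}
which cover the other neighboring pairs. Two involutions can commute up to $g$ only if $g^2=1$.
\end{proof}

For $v,w\in V$, the left and right trees in $W$ are
\begin{align*}
p_+&=s\ot x,& p_-&=(t\ot x)\,l,& [v,w]&=(v\ot x)\,w,\\
q_+&=x\ot s,& q_-&=(x\ot t)\,r,& \rt vw&=(x\ot v)\,w.
\end{align*}
The operators act on them as follows.
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & L & U_1 & U_2 & R\\ \hline
p_+ & hp_- & p_+ & p_- & p_+\\
p_- & h^{-1}p_+ & gp_- & p_+ & gp_-\\
{}[v,w] & [Lv,Lw] & [Uv,w] & [Rv,Uw] & [v,Rw]\\ \hline
q_+ & q_+ & hq_- & q_+ & q_-\\
q_- & gq_- & h^{-1}q_+ & gq_- & q_+\\
\rt vw & \rt v{Lw} & \rt{Lv}{Uw} & \rt{Uv}w & \rt{Rv}{Rw}
\end{array}
\end{equation}
The rows for $p_+$ and $q_+$ restate $us=s$ and \eqref{tgh}; for $U_1q_+$, write $u=u^{-1}=(x\ot l^{-1})(r\ot x)$. The rows for $p_-=U_2p_+$ and $q_-=Rq_+$ then follow from Lemma~\ref{corners}. In the other two rows, an arc that runs along the internal edge is split into two arcs. For instance,
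\[
U_2[v,w]=(x\ot r^{-1}\ot x)(v\ot yx)(x\ot l)\,w=(Rv\ot x)(r^{-1}\ot x)(x\ot l)\,w=[Rv,Uw].
\]

\begin{lmm}
We have $g=-1$ and $h=1$.
\end{lmm}

\begin{proof}
The determinant of $U_1$ on $W$ is $g(\det U)^2=g$ in the left basis, and $-(\det L)^2(\det U)^2=-1$ in the right basis. So $g=-1$. Hence $L,U,R$ anticommute on $V$, and $U$ and $LR$ are traceless there. The trace of $LU_2$ on $W$ is therefore $h+h^{-1}$ in the left basis and $2$ in the right basis. So $h=1$.
\end{proof}

The entry $U_1p_-=-p_-$ says that $ut=-t$. We also have
\begin{equation}\label{rest}
(y\ot t)\,m=(l\ot x)\,s,\qquad (x\ot r)\,s=(t\ot y)\,m.
\end{equation}
Indeed, after precomposition with $y\ot l\ot x$, both sides of the first equation become $m\ot s$. After precomposition with $x\ot r\ot y$, both sides of the second become $s\ot m$. All ten $1\times1$ matrices are now as listed in Appendix~\ref{app}.

\subsection{The $2\times2$ matrices}
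Since $L,U,R$ are anticommuting involutions of $V$, we may take a nonzero $v_1$ with $Uv_1=v_1$ and put $v_2=Lv_1$. Then
\[
Uv_2=-v_2,\qquad Rv_1=bv_2,\qquad Rv_2=-bv_1,\qquad\text{where } b^2=-1.
\]
The vectors $w_\pm=v_1\pm bv_2$ satisfy $Rw_\pm=\pm w_\pm$, $Uw_\pm=w_\mp$ and $Lw_\pm=\pm bw_\mp$.

Define the \emph{rotation} $D$ on $V$ and on $W$ by
\begin{equation}\label{rot}
(x\ot f)\,s=(Df\ot x)\,s.
\end{equation}
This needs no duals. By semisimplicity, both $f\mapsto(x\ot f)s$ and $f\mapsto(f\ot x)s$ are isomorphisms $\Hom(x^n,x)\to\Hom(x^{n+1},\one)$, so $D$ is well defined and invertible.

The formulas in \eqref{table} for $U_i[v,w]$ and $U_i\rt vw$ remain valid with $s$ in place of $w$. Applying $U_1$ and $U_2$ to $\rt vs=[Dv,s]$ therefore gives $DL=UD$ and $DU=RD$ on $V$. So $Dv_1$ is fixed by $R$, and $Dv_2=UDv_1$. Thus for some $d\neq0$,
\begin{equation}\label{D}
Dv_1=dw_+,\quad Dv_2=dw_-,\quad Dw_+=\eta(v_1+v_2),\quad Dw_-=-b\eta(v_1-v_2),
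\end{equation}
where $\eta=(1+b)d$. Note that $\eta^2=2bd^2$. Finally,
\begin{equation}\label{E}
(x\ot v)\,t=(DRv\ot x)\,t,
\end{equation}
because precomposition with $xx\ot r$ turns this into \eqref{rot} for $Rv$, tensored with $y$. The five $2\times2$ associativity matrices are thus the matrices of $L$, $U$, $R$, $D$ and $DR$.

\subsection{The $6\times6$ matrix}
On $W$, the involution $U_2$ interchanges $p_+$ with $p_-$ and $[v_1,V]$ with $[v_2,V]$. Its fixed space therefore has the basis
\[
p=p_++p_-,\qquad \Omega_\pm=[v_1,w_\pm]+b[v_2,w_\mp].
\]
By \eqref{table}, $Lp=p$ and $L\Omega_\pm=\pm\Omega_\pm$. The vectors $q_+$, $\rt{v_1}{v_1+v_2}$ and $\rt{v_1}{v_1-v_2}$ are also fixed by $U_2$, and $L$ acts on them by $1,1,-1$. Hence there are scalars $\phi,k,\xi,\mu,\nu$ with
\begin{equation}\label{three}
q_+=\phi p+k\Omega_+,\qquad \rt{v_1}{v_1+v_2}=2\xi p+2\mu\Omega_+,\qquad \rt{v_1}{v_1-v_2}=2\nu\Omega_-.
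\end{equation}
The remaining right trees are reached by applying $R$, since
\begin{equation}\label{Rright}
Rq_+=q_-,\qquad R\rt{v_1}{v_1\pm v_2}=\pm\rt{v_2}{v_1\mp v_2}.
\end{equation}
Order the left trees as $p_+,p_-,[v_1,v_1],[v_1,v_2],[v_2,v_1],[v_2,v_2]$, and the right trees likewise. With $P=\mu+\nu$ and $Q=\mu-\nu$ we obtain
\begin{equation}\label{Phi}
a^x_{x,x,x}=\begin{bmatrix}
\phi&\phi&k&bk&bk&k\\
\phi&-\phi&k&bk&-bk&-k\\
\xi&\xi&P&bQ&bP&Q\\
\xi&\xi&Q&bP&bQ&P\\
\xi&-\xi&P&bQ&-bP&-Q\\
-\xi&\xi&-Q&-bP&bQ&P
\end{bmatrix}.
\end{equation}

\subsection{Solutions}\label{solve}

\begin{prpstn}\label{unique}
The number $\eta$ is a primitive twelfth root of unity. After rescaling $s$ and $t$, the associativity matrices are $M(\eta)$.
\end{prpstn}

\begin{proof}
\emph{Step 1.} Tensor \eqref{rot}, for $f=v_1$, with $x$ on the left:
\[
(xx\ot v_1)\,q_+=d\,(x\ot w_+\ot x)\,q_+.
\]
Substitute $q_+=\phi p+k\Omega_+$ on both sides, writing $\Omega_+=[w_+,v_1]+b[w_-,v_2]$ on the right. Using the interchange law on the left, and \eqref{rot} and \eqref{E} on the right, we get
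\begin{multline*}
\phi\,(p_+\ot x)v_1+\phi\,(p_-\ot x)v_2+k\,(v_1\ot xx)\rt{v_1}{w_+}+bk\,(v_2\ot xx)\rt{v_1}{w_-}\\
=\phi d\eta\,\bigl((v_1+v_2)\ot xx\bigr)p+dk\,(\rt{w_+}{w_+}\ot x)v_1+bdk\,(\rt{w_+}{w_-}\ot x)v_2.
\end{multline*}
By \eqref{Phi}, with dots standing for multiples of the other four left trees,
\begin{align*}
\rt{v_1}{w_+}&=(1+b)\xi\,p_++(P+bQ)[v_1,v_1]+\cdots,\\
\rt{w_+}{w_+}&=2(1+b)\xi\,p_++2(1+b)\mu\,[v_1,v_1]+\cdots.
\end{align*}
Compare the coefficients of $(v_1\ot xx)p_+$, $(p_+\ot x)v_1$ and $([v_1,v_1]\ot x)v_1$, which belong to the basis of fully left-bracketed trees in $\Hom(x^4,x)$. This gives
\[
k\xi=\phi d^2,\qquad \phi=2\eta k\xi,\qquad k(P+bQ)=2\eta k\mu.
\]
If $\phi=0$ then $k\xi=0$, so the first row or the first column of the invertible matrix \eqref{Phi} vanishes. Hence $\phi$, $k$ and $\xi$ are all nonzero. Multiplying $s$ and $t$ by a common scalar, we arrange that $\xi=1$. The three equations now give
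\begin{equation}\label{step1}
2d^2\eta=1,\qquad \eta^3=b,\qquad k=\frac{\phi}{2\eta},\qquad (1-b)\nu=(2\eta-1-b)\mu.
\end{equation}

\emph{Step 2.} By \eqref{rot}, the interchange law and $us=s$, the rotation acts on $W$ by
\[
Dp_\pm=q_\pm,\qquad Dq_+=p_+,\qquad D[v,w]=\rt v{Dw},\qquad D\rt vw=[Dw,Dv].
\]
Together with \eqref{D} and \eqref{Rright}, this gives $Dp=(1+R)q_+$ and
\[
D\Omega_+=\eta(1+R)\rt{v_1}{v_1+v_2},\qquad D\Omega_-=-b\eta(1+R)\rt{v_1}{v_1-v_2}.
\]
By \eqref{table}, $1+R$ sends $p$, $\Omega_+$, $\Omega_-$ to $2p_+$, $2[v_1,w_+]$, $2b[v_2,w_+]$. Now apply $D$ to the first and third equations of \eqref{three}, and expand again by \eqref{three}. Since $2k\eta=\phi$ and $[D(v_1-v_2),Dv_1]=2bd^2[v_2,w_+]$, the results are
\[
p_+=2\phi(\phi+1)\,p_++2\phi(k+\mu)[v_1,w_+],\qquad \eta^2[v_2,w_+]=8\nu^2\eta\,[v_2,w_+].
\]
Therefore
\begin{equation}\label{step2}
2\phi(\phi+1)=1,\qquad \mu=-k,\qquad 8\nu^2=\eta.
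\end{equation}

\emph{Step 3.} Put $\theta=2\phi+1$, so that $\theta^2=3$ and $\phi^{-1}=1+\theta$. Square the last equation of \eqref{step1} and insert $\nu^2=\eta/8$ and $\mu=-\phi/(2\eta)$. This gives $\phi^2(2\eta-1-b)^2=-b\eta^3=1$, that is,
\[
2\eta-1-b=\pm(1+\theta).
\]
The plus sign would give $|2\eta|^2=8+4\theta\ne4$, contrary to $\eta^3=b$. So $\eta=(b-\theta)/2$, which is a primitive twelfth root of unity, and $\theta=-\eta-\eta^{-1}$. The last equation of \eqref{step1} now reads $\nu=(1+b)/(4\eta)$. Hence $P=(1+\eta)/(2\eta)$ and $Q=1/(2\eta^2)$, and every entry is as in Appendix~\ref{app}.
\end{proof}

\subsection{Existence}\label{exist}
The notation of this subsection is that of \S\ref{ising}, and is independent of \S\S\ref{one}--\ref{solve}.

\begin{prpstn}\label{existence}
There is a tensor category with fusion rules \eqref{rules}.
\end{prpstn}

\begin{proof}
\emph{The category.} Take two labels $1$ and $\tau$. For labels $i,j,n$ define \emph{multiplicity objects} $N_{ij}^n$ of $\mathcal I$ by
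\[
N_{1j}^j=N_{j1}^j=N_{\tau\tau}^1=\one,\qquad N_{\tau\tau}^\tau=\sigma,
\]
all others being zero. On the semisimple category $\mathcal E=\mathcal I\times\mathcal I$, whose objects are pairs $X=(X_1,X_\tau)$, define
\[
(X\ot Y)_n=\bigoplus_{i,j}X_iY_jN_{ij}^n.
\]
The unit is $(\one,0)$. The objects $x=(0,\sigma)$ and $y=(\psi,0)$ are simple, and they satisfy \eqref{rules} because $x\ot x=(\sigma\sigma,\sigma\sigma\sigma)\cong(\one\oplus\psi,\,2\sigma)$. So it suffices to give $\mathcal E$ an associator. The direct sums of copies of $\one,x,y$ then form the required category.

We will specify isomorphisms
\[
F_{ijk}^n\colon\bigoplus_pN_{ij}^pN_{pk}^n\longrightarrow\bigoplus_pN_{jk}^pN_{ip}^n,
\]
equal to the identity when $i$, $j$ or $k$ is $1$. On the summand $X_iY_jN_{ij}^pZ_kN_{pk}^n$ of $((X\ot Y)\ot Z)_n$, the associator braids $N_{ij}^p$ past $Z_k$ and then applies $F^n_{ijk}$. It is natural and invertible, and it satisfies the triangle axiom.

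For the pentagon axiom, consider a summand $XYNZN'WN''$ of a left-bracketed product of four objects, where $N,N',N''$ are multiplicity objects. By naturality of the braiding, on either side of the pentagon we may carry out all the braidings past $Z$ and $W$ first. On both sides they give the same isomorphism onto $XYZWNN'N''$. What remains is the equation
\begin{equation}\label{pent}
F_{12}F_{23}F_{12}=F_{23}\,c_{12}\,F_{23},
\end{equation}
in which $c_{12}$ is the braiding, and subscripts show which two multiplicity objects are acted on. The factor $c_{12}$ appears because the last arrow on the short side braids the first multiplicity object past the second, as well as past $Z$ and $W$. If one of the four input labels is $1$, then $c_{12}$ is trivial and each side of \eqref{pent} reduces to the same single $F$. So we may assume that all four are $\tau$.

\emph{The data.} Put
\[
\gamma=\zeta^2+\zeta^{-2},\qquad\lambda=\zeta^{11},\qquad\kappa=\gamma/\lambda=\zeta^{-9}+\zeta^{-13},\qquad T=\zeta^7+\zeta^{-7}e.
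\]
Let $F^1_{\tau\tau\tau}$ be the scalar $\lambda$ on $\sigma$, and let
\[
F^\tau_{\tau\tau\tau}=F=\begin{bmatrix}\gamma&\cup\\ \kappa\cap&T\end{bmatrix}\quad\text{on }\one\oplus\sigma\sigma,
\]
with rows indexed by the source. From \eqref{zeta},
\[
\gamma(\gamma+\delta)=1,\qquad {\cup}T=-\kappa\cup,\qquad T{\cap}=-\kappa\cap,\qquad {\cup}c=-\zeta^{-9}\cup.
\]

\emph{Output label $1$.} Here \eqref{pent} reads $F(1\oplus\lambda)F=1\oplus\lambda^2c$. The upper left entry of the left side is $\gamma^2+\gamma\delta=1$. The off-diagonal entries are multiples of $\gamma-\lambda\kappa=0$. The last entry is
\[
\kappa e+\lambda T^2=\zeta^{25}+(\kappa+\zeta^{11}-\zeta^4\kappa)e=\zeta^{25}+\zeta^{19}e=\lambda^2c.
\]
This also shows that $F$ is invertible.

\emph{Output label $\tau$.} Write $f_1=f\ot\sigma$ and $f_2=\sigma\ot f$. The two internal labels of a tree are $(1,\tau)$, $(\tau,1)$ or $(\tau,\tau)$, and the corresponding summands are $\sigma$, $\sigma$ and $\sigma\sigma\sigma$. In this order $F_{12}$, $F_{23}$ and $c_{12}$ are
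\[
\begin{bmatrix}\gamma&0&\cup_1\\0&\lambda&0\\ \kappa\cap_1&0&T_1\end{bmatrix},\qquad
\begin{bmatrix}1&0&0\\0&\gamma&\cup_2\\0&\kappa\cap_2&T_2\end{bmatrix},\qquad
\begin{bmatrix}0&1&0\\1&0&0\\0&0&c_1\end{bmatrix}.
\]
The entries of \eqref{pent} on and above the diagonal are
\begin{align*}
&\text{(a)}\ \ \gamma^2+\kappa\,{\cup_1}T_2{\cap_1}=0,
&&\text{(b)}\ \ \kappa\lambda=\gamma,\\
&\text{(c)}\ \ \gamma{\cup_1}+{\cup_1}T_2T_1={\cup_2},
&&\text{(d)}\ \ \lambda^2\gamma=\kappa\,{\cup_2}c_1{\cap_2},\\
&\text{(e)}\ \ \lambda\,{\cup_2}T_1={\cup_2}c_1T_2,
&&\text{(f)}\ \ \kappa e_1+T_1T_2T_1=T_2c_1T_2.
\end{align*}
For $i\neq j$, the zigzag identities give ${\cup_i}{\cap_j}=1$, and hence
\[
{\cup_i}T_j=\zeta^7{\cup_i}+\zeta^{-7}{\cup_j},\qquad {\cup_i}c_j=\zeta^3{\cup_i}+\zeta^{-3}{\cup_j}.
\]
Equation (b) is the definition of $\kappa$. Equations (a) and (d) follow from
\[
{\cup_1}T_2{\cap_1}=\zeta^7\delta+\zeta^{-7}=-\lambda\gamma,\qquad {\cup_2}c_1{\cap_2}=\zeta^3\delta+\zeta^{-3}=-\zeta^9=\lambda^3.
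\]
Equations (c) and (e) follow from
\begin{align*}
{\cup_1}T_2T_1&=(\zeta^{-14}-\zeta^7\kappa){\cup_1}+{\cup_2}=-\gamma{\cup_1}+{\cup_2},\\
{\cup_2}c_1T_2&=\zeta^4{\cup_1}+(\zeta^{-10}-\zeta^3\kappa){\cup_2}=\zeta^4{\cup_1}+\zeta^{18}{\cup_2}=\lambda\,{\cup_2}T_1.
\end{align*}
The entries below the diagonal are (b) and the upside-down versions of (c) and (e), multiplied by $\kappa$. They hold by the same calculations turned upside down.

It remains to prove (f). We have $\sigma\sigma\sigma\cong2\sigma$, and $\cup_1,\cup_2$ are linearly independent because $\det({\cup_i}{\cap_j})=\delta^2-1=1$. So it is enough to check (f) after precomposition with $\cup_1$ and with $\cup_2$. With $\cup_1$, the left side is, by (c),
\[
\kappa\delta{\cup_1}-\kappa({\cup_2}-\gamma{\cup_1})=\lambda^{-1}{\cup_1}-\kappa{\cup_2},
\]
and the right side is
\[
(-\zeta^6{\cup_1}+\zeta^{-4}{\cup_2})T_2=-\zeta^{13}{\cup_1}-(\zeta^{-1}+\zeta^{-4}\kappa){\cup_2}=\lambda^{-1}{\cup_1}-\kappa{\cup_2}.
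\]
With $\cup_2$, use (c) with the indices $1$ and $2$ exchanged. The left side is then $\kappa{\cup_1}+({\cup_1}-\gamma{\cup_2})T_1=-\gamma\,{\cup_2}T_1$. By (e), the right side is $-\kappa\,{\cup_2}c_1T_2=-\gamma\,{\cup_2}T_1$.
\end{proof}

\subsection{Counting the categories}\label{count}
By Propositions~\ref{existence} and~\ref{unique}, at least one of the four families $M(\eta)$ consists of invertible matrices satisfying the pentagon equations. The Galois group of $\mathbb Q(\eta)=\mathbb Q(\sqrt3,i)$ permutes the four families transitively, so by \S\ref{matrices} all four define tensor categories. By Proposition~\ref{unique} there are no others.

To tell them apart, let $s^\vee\colon\one\to xx$ be the morphism with $s^\vee s=1$. It satisfies $s^\vee t=0$ and $s^\vee v=0$ for $v\in V$, so \eqref{three} gives
\begin{equation}\label{zig}
(s^\vee\ot x)(x\ot s)=\phi\cdot\mathrm{id}_x.
\end{equation}
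Neither \eqref{zig} nor \eqref{rot} depends on the scaling of $s$, and a monoidal equivalence must preserve the type of $x$. Hence
\[
\phi=-\tfrac12(1+\eta+\eta^{-1})\qquad\text{and}\qquad\tr D|_V=(1-b)d=-\eta^4
\]
are invariants. The first determines $\eta$ up to inversion, and the second distinguishes $\eta$ from $\eta^{-1}$. This proves part~\ref{p1}.\qed

\section{Proof of Theorem~\ref{main} part \ref{p2}: rigidity}\label{rigid}

Applying $D$ to the first equation of \eqref{three} gives $p_+=\phi(q_++q_-)+kD\Omega_+$, where $D\Omega_+$ is a combination of trees $\rt vw$. Therefore $(x\ot s^\vee)(s\ot x)=\phi\cdot\mathrm{id}_x$. Since $\phi\ne0$, this and \eqref{zig} make $x$ its own left and right dual, with evaluation $s$ and coevaluation $\phi^{-1}s^\vee$. Since $y\ot m=m\ot y$, the pair $m,m^{-1}$ does the same for $y$. Duals pass to direct sums, so the category is rigid.\qed

\section{Proof of Theorem~\ref{main} part \ref{p3}: there are no braidings}\label{braid}

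A braiding makes the identity functor into a monoidal equivalence between a category and the same category with the reversed tensor product (see \cite[\S8.1]{EGNO}). Reversing the tensor product exchanges the two sides of \eqref{rot}, and so replaces $D$ by $D^{-1}$. A braiding would thus force $\tr D=\tr D^{-1}$ on $V$. But on $V$ we have $\tr D=-\eta^4$ and $\det D=-2bd^2=-\eta^2$, so $\tr D^{-1}=\eta^2$. The two traces differ because $\eta^2\ne-1$.\qed

\section{Proof of Theorem~\ref{main} part \ref{p4}: spherical structures}\label{sph}

Use the self-dualities of Section~\ref{rigid}, with evaluations $\epsilon_x=s$, $\epsilon_y=m$ and $\epsilon_{\one}=1$, and nested evaluations on tensor products. The double dual functor then fixes the simple objects and their products. For simple $X,Y,Z$ and $f\colon XY\to Z$, define $f'\colon ZX\to Y$ by
\[
(Z\ot f)\,\epsilon_Z=(f'\ot Y)\,\epsilon_Y.
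\]
This moves each leg of $f$ on by one position. Three such moves make a full turn, so $f'''=f^{**}$.

On $V$ we have $f'=Df$, and $D^3=2d^2\eta=1$ by \eqref{D} and \eqref{step1}. By \eqref{rest} and $us=s$, we have $t'=l$, $l'=r$ and $r'=t$. If $X$, $Y$ or $Z$ is $\one$, the orbit of the basis vector is $\epsilon\mapsto\mathrm{id}\mapsto\mathrm{id}\mapsto\epsilon$. Thus $f^{**}=f$ in every case. By semisimplicity, the identities of the simple objects therefore extend to a monoidal natural isomorphism between the identity functor and the double dual, that is, to a pivotal structure.

For a simple object $X$, the left and right traces of $\mathrm{id}_X$ are both equal to the coevaluation of $X$ followed by $\epsilon_X$. So the two traces agree on all endomorphisms, and the structure is spherical.\qed

\appendix
\section{Associativity matrices}\label{app}

For a primitive twelfth root of unity $\eta$, put
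\begin{gather*}
b=\eta^3,\qquad d=\frac{\eta}{1+b},\qquad \phi=-\frac{1+\eta+\eta^{-1}}2,\\
k=\frac{\phi}{2\eta},\qquad \xi=1,\qquad P=\frac{1+\eta}{2\eta},\qquad Q=\frac1{2\eta^2}.
\end{gather*}
In the bases $m,l,r,s,t,v_1,v_2$, the family $M(\eta)$ consists of the matrix \eqref{Phi} together with
\begin{gather*}
a^y_{y,y,y}=a^x_{x,y,y}=a^x_{y,y,x}=a^{\one}_{x,y,x}=a^{\one}_{x,x,y}=a^y_{x,x,y}=a^{\one}_{y,x,x}=a^y_{y,x,x}=1,\\
a^y_{x,y,x}=a^x_{y,x,y}=-1,\\
a^x_{y,x,x}=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
a^x_{x,y,x}=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
a^x_{x,x,y}=\begin{bmatrix}0&b\\-b&0\end{bmatrix},\\
a^{\one}_{x,x,x}=d\begin{bmatrix}1&b\\1&-b\end{bmatrix},\qquad
a^y_{x,x,x}=d\begin{bmatrix}b&1\\-b&1\end{bmatrix}.
\end{gather*}
For $\eta=e^{5\pi i/6}$ the parameters are
\begin{gather*}
b=i,\qquad d=\tfrac1{\sqrt2}e^{7\pi i/12},\qquad\phi=\tfrac{\sqrt3-1}2,\\
k=\tfrac{1-\sqrt3}4e^{\pi i/6},\qquad P=\tfrac12(1-e^{\pi i/6}),\qquad Q=\tfrac12e^{\pi i/3},
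\end{gather*}
and $M(\eta)$ agrees entry by entry with the matrices in \cite[Appendix A]{HH}.

\end{document}
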